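\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Ca}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\ccr}{\operatorname{cr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Resonances via based loops]{Resonances for compact rank one symmetric spaces via based loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

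\begin{abstract}
We give a short proof of the resonance theorem of Cieliebak, Oancea and Shelukhin for projective spaces: for any Finsler metric, the critical level of a loop homology class is proportional to its degree up to a bounded error. The proof rests on one identity in the singular homology of path spaces. It needs neither Floer theory nor any knowledge of free loop homology, and it works over every field. We also give brief proofs of the accompanying results on string point invertibility, density of closed geodesics, and Reeb flows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns three theorems of Cieliebak, Oancea and Shelukhin~\cite{COS} on the free loop space $\Lambda$ of $M=\C P^d$, $\H P^d$ or $\Ca P^2$. They are a criterion for \emph{string point invertibility}, a \emph{resonance theorem}, and a \emph{density theorem}. The central one is the resonance theorem, which extends the result of Hingston and Rademacher~\cite{HR} for spheres. Its proof in~\cite{COS} goes through the Batalin--Vilkovisky (BV) algebra of Rabinowitz loop homology, which is computed case by case.

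Our main tool is instead a formula for based loops. Take two families of loops $z$ and $w$, cut them wherever they meet, and reconnect the pieces. The two cutting times range over a square, whose sides give a four-term relation. If $z$ is suitably chosen and longer than $w$, two of the terms drop out. The other two rebuild $w$ from pieces of $z$, with coefficients that depend only on the class of $w$ in the whole loop space.

Throughout, $d\ge1$, with $d=2$ for $\Ca P^2$. We put $i=2,4,8$ in the three respective cases, and
$$
n=\dim M=id,\qquad \nu=n+i-2.
$$
Coefficients lie in a field $\K$. Given a Finsler metric $g$, let $\Lambda^t$ be the space of loops of length $<t$. The \emph{critical levels} of nonzero classes $X\in H_*\Lambda$ and $x\in H^*\Lambda$ are
$$
\Cr(X)=\inf\{t\mid X\text{ comes from }H_*\Lambda^t\},\qquad
\ccr(x)=\sup\{t\mid x|_{\Lambda^t}=0\}.
$$
We use the same definitions for other spaces of paths, and we keep the lettering of the theorems from~\cite{COS}.

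In~\S\ref{sec:based} we recall the homology of the based loop space. In~\S\ref{sec:spi} we reduce string point invertibility to a fact about derivations of truncated polynomial rings:

\smallskip
{\bf Theorem A} {\sl (cf.~Theorem~\ref{thm:spi}). The manifold $M$ is string point invertible over $\K$ if and only if $\chr\K=d+1$.}
\smallskip

In~\S\ref{sec:cut} we prove the formula described above, and in~\S\ref{sec:res} we deduce the main theorem:

\smallskip
{\bf Theorem B} {\sl (cf.~Theorem~\ref{thm:res}). For every field $\K$ and every Finsler metric $g$ on $M$ there are $\lambda,C>0$ such that
$$
|\Cr(X)-\lambda\deg X|\le C\quad\text{and}\quad|\ccr(x)-\lambda\deg x|\le C
$$
for all nonzero homogeneous $X\in H_*\Lambda$ and $x\in H^*\Lambda$.}
\smallskip

In~\cite{COS} this is stated for $\chr\K=d+1$. For $\C P^1$ it is proved there in characteristic $\ne2$, and characteristic $2$ is left open. Our proof consists of \S\S\ref{sec:based}, \ref{sec:cut} and~\ref{sec:res}. Apart from standard algebraic topology and broken geodesics, its only input is the Pontryagin ring of $M$.

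In~\S\ref{sec:density} we derive the density theorem. Write $\hat i(\gamma)$ for the average index of a closed geodesic and $\ell(\gamma)$ for its length.

\smallskip
{\bf Theorem C.} {\sl In the setting of Theorem~B, let $\eps>0$. Let $\mathcal S_\eps$ be the set of geometrically distinct prime closed geodesics $\gamma$ whose mean frequency $\hat i(\gamma)/\ell(\gamma)$ differs from $1/\lambda$ by less than $\eps$. Then
$$
\sum_{\gamma\in\mathcal S_\eps}\frac1{\hat i(\gamma)}\ge\frac1{n+i-2}.
$$}

In~\S\ref{sec:Reeb} we recover the extension of Theorems~B and~C to Reeb flows, for all the fields treated in~\cite{COS}. There the critical levels are defined by Floer theory, so we use a separate argument. It follows the scheme of~\cite{HR,COS}, but it needs no Rabinowitz homology.

\smallskip
{\bf Relation to earlier work.}
The closest work is the preprint of Chen, Deng and Zhang~\cite{CDZ}, which builds on~\cite{OAI}. On the way to infinitely many closed geodesics, they prove resonance for Riemannian metrics and $\K=\F_2$. The plan of using a square of cutting times for based loops, and then a finite cover of $M$ to reach free loops, is found there, and we claim no priority for it. They use the square at chain level to reduce a cycle to one of bounded degree. They fill that cycle by a quantitative filling theorem, and they control lengths by comparing Pontryagin powers with Goresky--Hingston powers.

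What is new here is Proposition~\ref{prop:key}. We choose the test class according to the \emph{length} of the cycle instead of its degree, so that nothing is left to fill. The same formula also replaces the Goresky--Hingston product. It is proved directly in homology, and no sign has to be computed.

The cut itself is a version of the based coproduct of~\cite{GH}, and the reconnection map is that of Massuyeau and Turaev~\cite{MT}. The use of sub- and superadditive sequences and the counting argument in~\S\ref{sec:density} come from~\cite{HR}.

\section{Based loop homology of $\C P^d$, $\H P^d$, $\Ca P^2$}\label{sec:based}

Fix $\K$ and a Finsler metric $g$, not necessarily reversible. We write $\const$ for a constant that may depend on these and on other fixed choices, but never on a degree or a level.

\smallskip
{\bf Paths.}
We use Moore paths $\gamma:[0,T]\to M$, $T\ge0$, of class $H^1$. Concatenation, written from left to right, is strictly associative and unital. Concatenation, restriction and the length $\ell$ are continuous. Rescaling to $T=1$ shows that length sublevels have their usual homotopy type. In the notation $\gamma(s)$ and $\gamma_{[s,t]}$, time is measured as a fraction of $T$, so $s,t\in I=[0,1]$. The reversed path is $\bar\gamma$.

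Let $P_{xx'}$ be the space of paths from $x$ to $x'$. A superscript $t$ on a space of paths denotes the open subset $\{\ell<t\}$. Fix two points $o\ne q$ and a path $\rho$ from $q$ to $o$, and put $\Omega=P_{qq}$. Concatenation with $\rho$ and $\bar\rho$ identifies the homologies of $P_{oo},P_{oq},P_{qo}$ and $\Omega$. It respects products and changes critical levels by at most $\const$. We give corresponding classes the same name.

Approximation by broken geodesics~\cite[\S16]{Mi} gives two standard facts.
\begin{itemize}
\item[(P1)] The map $H_j\Omega^t\to H_j\Omega$ vanishes for $j>\const\,(t+1)$.
\item[(P2)] For each $t$ there is $t'$ such that $P^t_{qo}$ lies in one path component of $P^{t'}_{qo}$.
\end{itemize}
For (P1), cut a constant speed loop into at most $\const\,(t+1)$ short arcs. For (P2), move the break points to a fixed finite net and use $\pi_1M=0$.

\smallskip
{\bf The Pontryagin ring.}
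It is classical (see~\cite{CJY,CM}) that $H_*\Omega$ has the basis
\begin{equation}\label{eq:basis}
y^k,\ uy^k\quad(k\ge0),\qquad \deg u=i-1,\quad\deg y=\nu,
\end{equation}
where $y=u^2$ if $d=1$. Since $\nu$ is even and $i-1$ is odd, each $H_j\Omega$ has dimension at most one. Put $c_k=\Cr(y^k)$, computed in $\Omega$.

\begin{lemma}\label{lem:easy}
We have $c_{k+l}\le c_k+c_l$ and $c_k\le\Cr(uy^k)\le c_k+\Cr(u)$. The limit $\mu=\lim c_k/k$ is positive, and $c_k\ge\mu k$ for all $k$.
\end{lemma}

\begin{proof}
Lengths add under concatenation, which gives the two upper bounds. Fekete's lemma and (P1) give the assertions on $\mu$.

The class $u$ is primitive. So is $y$, for degree reasons if $d\ge2$, and as the square of an odd primitive class if $d=1$. Hence the cap product with the class dual to $u$ sends $uy^k$ to $\pm y^k$. Cap products do not raise critical levels, so $c_k\le\Cr(uy^k)$.
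\end{proof}

\section{String point invertibility of $\C P^d$, $\H P^d$, $\Ca P^2$}\label{sec:spi}

Chas and Sullivan~\cite{CS} showed that $\H_*\Lambda=H_{*+n}\Lambda$ is a BV algebra. Its bracket
\begin{equation}\label{eq:bracket}
\{X,Y\}=(-1)^{|X|}\Delta(XY)-(-1)^{|X|}(\Delta X)Y-X\Delta Y
\end{equation}
is a derivation in each variable. The constant loops give a subring $\H_*M=\K[a]/(a^{d+1})$, on which $\Delta$ vanishes. Here $|a|=-i$, $1=[M]$ and $a^d=[\mathrm{pt}]$. Evaluation at the base point gives a ring retraction $\ev_*:\H_*\Lambda\to\H_*M$.

For $c\in\H_*\Lambda$ define $P_c=\ev_*\{\,\cdot\,,c\}$ on $\H_*M$. Following~\cite{Sh}, $M$ is \emph{string point invertible} if some composite of such operators takes $a^d$ to $1$.

\begin{theorem}\label{thm:spi}
This happens if and only if $p=\chr\K$ equals $d+1$.
\end{theorem}

We use one known computation. The spectral sequence of $\ev:\Lambda\to M$ is multiplicative, with $E^2=\H_*M\otimes H_*\Omega$. The classes $a$ and $y$ survive, and the only differential on $u$ is $\pm(d+1)a^dy$; see~\cite{CJY} for $\C P^d$ and~\cite{CM} for $\H P^d$ and $\Ca P^2$. So if $p\mid d+1$, the sequence collapses. Then $u$ and $y$ lift to $\H_*\Lambda$, which has the basis
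\begin{equation}\label{eq:freebasis}
a^ly^k,\ a^luy^k\qquad(0\le l\le d,\ k\ge0).
\end{equation}
Intersection with the fiber identifies $\H_*\Lambda/(a)$ with $H_*\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:spi}]
Each $P_c$ is a derivation, so $P_c(a^l)=la^{l-1}P_c(a)$. If $p\nmid d+1$, the case $l=d+1$ forces $P_c(a)\in(a)$, and every $P_c$ preserves the ideal $(a)$. If $0<p\le d$, every $P_c$ preserves the ideal $(a^p)$. These ideals contain $a^d$ but not $1$. So string point invertibility implies $p=d+1$.

Now let $p=d+1$. For degree reasons $P_u(a)$ is a scalar and $\ev_*\Delta u=0$. Thus $P_u(a)=\ev_*\Delta(au)$. Let $h\in H^iM$ be Poincar\'e dual to $a$. Loop multiplication by $a$ is, up to sign, the cap product with $\ev^*h$~\cite{Ta}.

The map $S^1\times\Lambda\to M$, $(s,\gamma)\mapsto\gamma(s)$, pulls $h$ back to $\ev^*h+ds\times e$ for some $e\in H^{i-1}\Lambda$. The restriction $e|_\Omega$ is the cohomology suspension of $h$, and so generates $H^{i-1}\Omega$. Taking $d$-th powers gives
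$$
\la h^d,\ev_*\Delta(au)\ra=\pm d\,\la e\cdot\ev^*h^{d-1},au\ra=\pm d\,\la e\cdot\ev^*h^d,u\ra=\pm d\,\la e|_\Omega,u\ra.
$$
Hence
\begin{equation}\label{eq:Pu}
P_u(a)\in\K^\times.
\end{equation}
Therefore $P_u^d(a^d)=d!\,P_u(a)^d\in\K^\times$, and we rescale one of the operators.
\end{proof}

\section{Cutting and reconnecting paths}\label{sec:cut}

From here to the end of~\S\ref{sec:density}, the field $\K$ is arbitrary.

\smallskip
{\bf Cutting.}
Choose an auxiliary Riemannian metric. Let $U\subset M\times M$ be the set of pairs at distance less than a fixed small number. For $(x,x')\in U$, let $[x,x']$ be the short geodesic from $x$ to $x'$. We take $U$ so thin that these arcs have $g$-length $<1/2$.

Suppose that $f:X\to M\times M$ avoids the diagonal on $X_0\subset X$. Excision and the cap product with the Thom class of the diagonal define
$$
f_!:H_*(X,X_0)\to H_{*-n}(f^{-1}U).
$$
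This is natural for maps over $M\times M$. Up to sign, it commutes with the cross product with a factor on which $f$ does not depend.

Put
$$
Y^t=\{(\sigma',\sigma'')\in P_{oq}\times P_{qo}\mid\ell(\sigma')+\ell(\sigma'')<t\}.
$$
Let $z\in H_NP^A_{oo}$. The map $f(\gamma,s)=(\gamma(s),q)$ on $P^A_{oo}\times I$ avoids the diagonal for $s\in\partial I$. Push $f_!(z\times[I])$ forward by
$$
(\gamma,s)\mapsto\bigl(\gamma_{[0,s]}\,[\gamma(s),q],\ [q,\gamma(s)]\,\gamma_{[s,1]}\bigr).
$$
This defines the \emph{cut} $\vee z\in H_{N+1-n}Y^{A+1}$. Let $\vee_1z\in H_{N+1-n}P_{oq}$ be its projection to the first factor. This class depends only on the image of $z$ in $H_NP_{oo}$.

\begin{lemma}\label{lem:nonzero}
For $k\ge1$, the class $\vee_1y^k$ is a nonzero multiple of $uy^{k-1}$.
\end{lemma}

\begin{proof}
The degrees agree, so we only need $\vee_1y^k\ne0$. Put $N=k\nu$. Let $E$ be the space of paths starting at $o$, and let $E_0$ consist of those that do not end at $q$.

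The map $(\gamma,s)\mapsto\gamma_{[0,s]}$ takes $y^k\times[I]$ to a class in $H_{N+1}(E,E_0)$ with boundary $\pm y^k\in H_NE_0$. By naturality, the Thom isomorphism $H_{N+1}(E,E_0)\cong H_{N+1-n}P_{oq}$ takes this class to $\vee_1y^k$. It is therefore enough that $y^k\ne0$ in $H_NE_0$, which follows if $H_{N+1}(E_0,P_{oo})=0$.

The homology of $(M\setminus q,o)$ lies in the degrees $li$ with $0<l<d$. By the Serre spectral sequence, we need $H_{N+1-li}\Omega=0$ for these $l$. This degree is odd. By~\eqref{eq:basis}, the group can be nonzero only if $\nu$ divides $(l+1)i-2$. But that number lies strictly between $0$ and $\nu$.
\end{proof}

{\bf Testing the first piece.}
Consider the union of open sets
$$
Z(L,L')=(P^L_{oq}\times P_{qo})\cup(P_{oq}\times P^{L'}_{qo}),
$$
which contains $Y^{L+L'}$. Let $\theta\in H^m(P_{oq},P^L_{oq})$. Excision and the K\"unneth formula define a slant product
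\begin{multline*}
\theta\backslash:\ H_*Z(L,L')\to H_*\bigl(Z(L,L'),P^L_{oq}\times P_{qo}\bigr)\\
\cong H_*(P_{oq},P^L_{oq})\otimes H_*P^{L'}_{qo}\xrightarrow{\ \theta\otimes1\ }H_{*-m}P^{L'}_{qo}.
\end{multline*}
It kills classes coming from $P^L_{oq}\times P_{qo}$. It sends a class $v'\otimes v''$ coming from $P_{oq}\times P^{L'}_{qo}$ to $\la\theta,v'\ra v''$. It is compatible with increasing $L'$, including $L'=\infty$.

\smallskip
{\bf Reconnecting.}
The next formula is the heart of the proof.

\begin{proposition}[Rebuilding a cycle]\label{prop:key}
Let $z\in H_NP^A_{oo}$ satisfy $\vee_1z\ne0$ and $\Cr(\vee_1z)>B+1$. Write $\sum_\kappa z'_\kappa\otimes z''_\kappa$, with homogeneous factors, for the image of $\vee z$ in $H_*P_{oq}\otimes H_*P^{A+1}_{qo}$. Then there are $\theta\in H^{N+1-n}P_{oq}$ and a class $\eta\in H_0P^{A-B}_{qo}$ of augmentation $1$ such that, for every $w\in H_j\Omega^B$,
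\begin{equation}\label{eq:key}
w\,\eta=\sum_\kappa\pm\la\theta,z'_\kappa w\ra\,z''_\kappa\qquad\text{in }H_jP^{A+1}_{qo}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Cr(\vee_1z)\le A+1$, we have $B<A$. The class $\vee_1z$ is nonzero in $H_*(P_{oq},P^{B+1}_{oq})$. Choose $\theta\in H^{N+1-n}(P_{oq},P^{B+1}_{oq})$ with $\la\theta,\vee_1z\ra=1$, and put
$$
\eta=\theta\backslash{\vee z}\in H_0P^{A-B}_{qo}.
$$
Its augmentation is $\la\theta,\vee_1z\ra=1$.

On $P^A_{oo}\times\Omega^B\times I^2$ consider $f(\gamma,\delta,s,t)=(\gamma(s),\delta(t))$. Over the corners of $I^2$ it equals $(o,q)$, so it avoids the diagonal there. On $f^{-1}U$ define
$$
R(\gamma,\delta,s,t)=\bigl(\gamma_{[0,s]}\,[\gamma(s),\delta(t)]\,\delta_{[t,1]},\ \ \delta_{[0,t]}\,[\delta(t),\gamma(s)]\,\gamma_{[s,1]}\bigr).
$$
The two outputs together traverse each input once, so $R$ takes values in $Y^{A+B+1}\subset Z(B+1,A+1)$.

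The four oriented sides $S$ of the square add up to zero in $H_1(I^2,\text{corners})$. Hence the four classes
$$
\theta\backslash R_*f_!(z\times w\times[S])\in H_jP^{A+1}_{qo}
$$
add up to zero. We compute them. Below, $(\sigma',\sigma'')$ is the cut of $\gamma$ at time $s$.

\emph{The side $s=0$.} The first output is $[o,\delta(t)]\,\delta_{[t,1]}$, which has length $<B+1$. The contribution is zero.

\emph{The side $s=1$.} The first output is $\gamma$ followed by a path that depends only on $(\delta,t)$. The second depends only on $(\delta,t)$ and has length $<B+1<A+1$. So before testing we have a sum of terms $\pm zv'\otimes v''$ in $H_*P_{oq}\otimes H_*P^{A+1}_{qo}$. Since $\deg(zv')\ge N>\deg\theta$, the contribution is zero.

\emph{The side $t=1$.} Here $R=(\sigma',\delta\sigma'')$. Concatenation with $\delta$ maps $Z(B+1,A-B)$ to $Z(B+1,A+1)$ and leaves the first factor alone. The contribution is therefore $\pm w\,(\theta\backslash{\vee z})=\pm w\eta$.

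\emph{The side $t=0$.} Here $R=(\sigma'\delta,\sigma'')$, which lies in $P_{oq}\times P^{A+1}_{qo}$. The contribution is $\sum_\kappa\pm\la\theta,z'_\kappa w\ra z''_\kappa$.
\end{proof}

\section{Resonances for $\C P^d$, $\H P^d$, $\Ca P^2$}\label{sec:res}

Put $\lambda=\mu/\nu$, with $\mu$ from Lemma~\ref{lem:easy}. We prove Theorem~B in a stronger form, which is the form that passes from $\Omega$ to $\Lambda$.

\begin{theorem}\label{thm:res}
There is $C>0$ such that, for $X=\Omega$ and for $X=\Lambda$,
\begin{itemize}
\item[(a)] $H_j(X^t)\to H_j(X^{t+C})$ vanishes whenever $t\le\lambda j-C$;
\item[(b)] $H_j(X,X^t)\to H_j(X,X^{t+C})$ vanishes whenever $t\ge\lambda j+C$.
\end{itemize}
\end{theorem}

Indeed, (a) shows that $H_j\Lambda^t\to H_j\Lambda$ is zero for $t\le\lambda j-C$, and (b) shows that it is onto for $t\ge\lambda j+2C$. Dually, $H^j\Lambda\to H^j\Lambda^t$ is zero in the first range and injective in the second. This gives both inequalities of Theorem~B.

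\smallskip
{\bf Based loops.}
We apply~\eqref{eq:key} twice: to a class that is nonzero in $H_*\Omega$, and to a class that vanishes there.

\begin{lemma}\label{lem:basedres}
Every nonzero homogeneous class $w\in H_*\Omega$ satisfies $|\Cr(w)-\lambda\deg w|\le\const$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basis} and Lemma~\ref{lem:easy}, it suffices to prove $c_l\le\mu l+\const$. Fix $l\ge1$ and represent $y^l$ by some $w\in H_*\Omega^B$. Represent $y^{k+l+1}$ by $z\in H_*P^A_{oo}$, with $A\le c_{k+l}+\const$. For large $k$, Lemmas~\ref{lem:easy} and~\ref{lem:nonzero} give $\Cr(\vee_1z)>B+1$, so~\eqref{eq:key} holds.

In $H_*P_{qo}$ the left side of~\eqref{eq:key} is $y^l\ne0$. Hence the image of $\vee z$ in $H_*P_{oq}\otimes H_*P_{qo}$ has a nonzero component whose second factor has degree $l\nu$. For degree reasons, this component is a multiple of $uy^k\otimes y^l$.

Let $L=\Cr(uy^k)-1$, computed in $P_{oq}$, so that $L\ge c_k-\const$. Choose a homogeneous $\theta'\in H^*(P_{oq},P^L_{oq})$ with $\la\theta',uy^k\ra\ne0$. Then $\theta'\backslash{\vee z}$ represents a nonzero multiple of $y^l$ in $P^{A+1-L}_{qo}$. Thus
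$$
c_l\le c_{k+l}-c_k+\const\qquad\text{for all large }k,
$$
with a constant independent of $k$ and $l$. Average this over $k,k+l,\dots,k+rl$ and let $r\to\infty$. The result is $c_l\le\mu l+\const$.
\end{proof}

\begin{lemma}\label{lem:fill}
A class $w\in H_j\Omega^B$ that vanishes in $H_j\Omega$ already vanishes in $H_j\Omega^{B+\const}$.
\end{lemma}

\begin{proof}
We may assume $B>0$. Take the least $k\ge1$ with $\Cr(\vee_1y^k)>B+1$. By Lemmas~\ref{lem:nonzero} and~\ref{lem:basedres}, we can represent $y^k$ by $z\in H_*P^A_{oo}$ with $A\le B+\const$.

All the products $z'_\kappa w\in H_*P_{oq}$ vanish, so~\eqref{eq:key} gives $w\eta=0$ in $H_jP^{A+1}_{qo}$. Since $A-B\le\const$, (P2) shows that $\eta$ becomes the class of $\rho$ in $H_0P^{\const}_{qo}$. Hence $w\rho=0$ in $H_jP^{B+\const}_{qo}$. Now multiply by $\bar\rho$ and contract $\rho\bar\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res} for $\Omega$]
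Take $C$ larger than the constants in the two lemmas. In case (a), the map $H_j\Omega^t\to H_j\Omega$ is zero by Lemma~\ref{lem:basedres}, and Lemma~\ref{lem:fill} applies.

In case (b), the map $H_j\Omega^{t+C}\to H_j\Omega$ is onto. So the boundary map $H_j(\Omega,\Omega^{t+C})\to H_{j-1}\Omega^{t+C}$ is injective. The boundary of a class in $H_j(\Omega,\Omega^t)$ vanishes in $\Omega$, hence in $\Omega^{t+C}$ by Lemma~\ref{lem:fill}.
\end{proof}

{\bf Free loops.}
It remains to let the base point move.

\begin{proof}[Proof of Theorem~\ref{thm:res} for $\Lambda$]
For an open set $W\subset M$, let $\Lambda_W$ be the space of loops based in $W$. For open sets $W'\subset W$ put
$$
G^t_j(W,W')=\begin{cases}H_j(\Lambda^t_W,\Lambda^t_{W'})&\text{in case (a)},\\ H_j(\Lambda_W,\Lambda^t_W\cup\Lambda_{W'})&\text{in case (b)}.\end{cases}
$$
Call $(W,W')$ \emph{good} if, for some $C$, the map $G^t_j(W,W')\to G^{t+C}_j(W,W')$ vanishes in the range given in the theorem. Any larger $C$ then works too. We must show that $(M,\emptyset)$ is good.

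Let $D\subset M$ be a small open ball. Choose paths $\rho_x$ from $q$ to $x\in D$, continuous in $x$ and of bounded length. Conjugation by $\rho_x$ gives maps $\Lambda_D\to D\times\Omega\to\Lambda_D$ over $D$. Their composite is homotopic over $D$ to the identity. The maps and the homotopy add at most a constant $K$ to lengths.

For $W'\subset D$, the map $G^t_j(D,W')\to G^{t+C+2K}_j(D,W')$ therefore factors through
$$
\bigoplus_{r=0}^nH_r(D,W')\otimes\bigl(H_{j-r}\Omega^{t+K}\to H_{j-r}\Omega^{t+K+C}\bigr)
$$
in case (a). In case (b) it factors through the same map for the pairs $(\Omega,\Omega^{t+K})\subset(\Omega,\Omega^{t+K+C})$. By the theorem for $\Omega$, the pair $(D,W')$ is good, with constant $C+2K+\lambda n$.

Now suppose that $(W,\emptyset)$ is good. All the sets involved are open, so excision gives exact sequences, natural in $t$,
$$
G^t_j(W,\emptyset)\to G^t_j(W\cup D,\emptyset)\to G^t_j(D,D\cap W).
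$$
Let $C$ work for both outer terms, and let $(j,t)$ lie in the range for $2C$. After raising $t$ by $C$, a class in the middle term comes from the left term. After raising it by $C$ again, the class vanishes. So $(W\cup D,\emptyset)$ is good. Finitely many balls cover $M$, which completes the proof.
\end{proof}

\begin{remark}
The proof applies unchanged to $S^n$ for $n$ even, with $d=1$ and $i=n$. For odd $n\ge3$ it applies with $u=1$ and $\nu=n-1$. So it also recovers the resonance theorem of~\cite{HR}.
\end{remark}

\section{Density theorem}\label{sec:density}

Let $\Lambda_0$ be the space of constant loops. In degrees $>n+1$ we identify $H^*(\Lambda,\Lambda_0)$ with $H^*\Lambda$. Besides Theorem~B, we use two known facts.
\begin{itemize}
\item[(D1)] The Goresky--Hingston product on $H^*(\Lambda,\Lambda_0)$ satisfies $\ccr(xx')\ge\ccr(x)+\ccr(x')$. There is a class $\omega$ with $\ccr(\omega)>0$ whose powers $\omega^k$ are nonzero, of degree $k\nu-n+1$. See~\cite[Theorem~14.2]{GH}, together with~\cite{Zi} for field coefficients and~\cite[\S4]{HR} for Finsler metrics.
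\item[(D2)] If $x\ne0$ has degree $j>n+1$, then $\ccr(x)$ is the length of a closed geodesic $\delta$ with $|\hat i(\delta)-j|\le\const$.
\end{itemize}
For a bumpy metric, (D2) follows from Morse theory and Bott's iteration inequality, with a constant depending only on $n$. The general case follows by approximation, since critical levels and average indices vary continuously; compare~\cite{HR}.

\begin{proof}[Proof of Theorem~C]
By (D1), the levels $\ccr(\omega^k)$ are strictly increasing. For large $k$, let $\delta_k$ be the geodesic given by (D2) for $\omega^k$. Then $|\hat i(\delta_k)-k\nu|\le\const$. Theorem~B gives $\hat i(\delta_k)/\ell(\delta_k)\to1/\lambda$.

Mean frequency is invariant under iteration. So, for $k$ greater than some $k_0$, each $\delta_k$ is an iterate of some $\gamma\in\mathcal S_\eps$ with $\hat i(\gamma)>0$. The $\delta_k$ have distinct lengths, and $\hat i(\gamma^r)=r\,\hat i(\gamma)$. Hence a given $\gamma$ accounts for at most $(m\nu+\const)/\hat i(\gamma)$ of the indices $k_0<k\le m$, and
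$$
m-k_0\le(m\nu+\const)\sum_{\gamma\in\mathcal S_\eps}\frac1{\hat i(\gamma)}.
$$
Divide by $m\nu$ and let $m\to\infty$.
\end{proof}

\section{Resonance and density for Reeb flows}\label{sec:Reeb}

Let $V\subset T^*M$ be a fiberwise starshaped domain. We use the following results on its symplectic homology, twisted as usual by the second Stiefel--Whitney class.
\begin{itemize}
\item[(F1)] Viterbo's isomorphism $SH_*(V)\cong H_*\Lambda$ preserves the BV structure~\cite{Ab}. It identifies the secondary product on $SH^*_{>0}(V)$ with the Goresky--Hingston product~\cite{CHO2}.
\item[(F2)] The critical levels defined by the action filtration satisfy
\begin{gather*}
\Cr(X+Y)\le\max\{\Cr X,\Cr Y\},\qquad \Cr(\Delta X)\le\Cr X,\\
\Cr(XY)\le\Cr X+\Cr Y,\qquad \ccr(xx')\ge\ccr x+\ccr x',
\end{gather*}
and $\ccr(\omega)>0$; see~\cite{CHO1}.
\end{itemize}

\begin{theorem}
Suppose that $\chr\K=d+1$ or that $M=\C P^1$. Then Theorems~B and~C hold for the critical levels of $V$ and the closed Reeb orbits on $\partial V$.
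\end{theorem}

\begin{proof}
Write $R=\H_*\Lambda$. By (F2) and~\eqref{eq:bracket}, a product or bracket with an element of a fixed finite dimensional subspace raises $\Cr$ by at most $\const$. We claim that every nonzero homogeneous $X$ of large degree can be turned into a power of $y$ by a bounded number of such operations and applications of $\Delta$.

Suppose that $\chr\K=d+1$. Use the basis~\eqref{eq:freebasis}, with $y=u^2$ if $d=1$. Then $R_{k\nu}=y^kR_0$, and $R_0$ is spanned by $1$ and, if $i=2$, by $a^dy$. By~\eqref{eq:Pu}, $\{a,u\}$ is a nonzero scalar modulo $(a)$. Up to nonzero scalars we proceed as follows.
\begin{enumerate}
\item Multiply $X$ by a power of $a$, and by $u$ if necessary, to get $a^duy^k$.
\item Apply the derivation $\{\,\cdot\,,u\}$ $d$ times. Since $d!\ne0$, the result is $uy^k$ modulo $(a)$.
\item Apply $\{a,\cdot\,\}$. This derivation kills $a$, so it acts on $R/(a)=H_*\Omega$. There it kills $y$, for degree reasons if $d\ge2$, and because $y=u^2$ if $d=1$. The result is $y^k$ modulo $(a)$.
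\item This result equals $y^kQ$ with $Q\in R_0$ invertible. Multiply by $Q^{-1}\in R_0$.
\end{enumerate}

Suppose instead that $M=\C P^1$ and $\chr\K\ne2$. By~\cite{Me}, in nonnegative degrees $R$ is spanned by classes $y^k$ and $vy^k$, with $|v|=-1$ and $\Delta(vy^k)=(2k+1)y^k$. One of $2k+1$ and $2k+3$ is nonzero in $\K$, and the claim follows.

Conversely, in both cases $X$ is a power of $y$ times an element of a fixed finite dimensional subspace. Both powers of $y$ have exponent within $\const$ of $\deg X/\nu$. Put $b_k=\Cr(y^k)$. Since $b_{k+1}\le b_k+b_1$, there is an integer $r$ such that, for large $m$,
\begin{equation}\label{eq:sandwich}
b_{m+r}-\const\le\Cr(X)\le b_{m-r}+\const\qquad\text{whenever }|\deg X-m\nu|\le\nu.
\end{equation}
By linear duality, the level of a nonzero cohomology class of large degree lies between the least and the greatest level of a nonzero homology class of that degree. So~\eqref{eq:sandwich} also holds for cohomology classes, and in particular for $\omega^m$.

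The subadditive sequence $b_m$ and the superadditive sequence $\ccr(\omega^m)$ thus have the same slope $\mu'>0$. Fekete's lemma gives
$$
m\mu'\le b_m\le\ccr(\omega^{m-r})+\const\le m\mu'+\const.
$$
With~\eqref{eq:sandwich}, this proves resonance with $\lambda=\mu'/\nu$. The finitely many small degrees are absorbed in the constant.

Finally, (D1) holds by (F1) and (F2). So does (D2), by the same approximation argument with the Floer complex of a nondegenerate contact form in place of Morse theory. The proof of Theorem~C then applies word for word.
\end{proof}

\end{document}
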